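\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\lie[1]{\mathfrak{#1}}
\newcommand\frkA{\mathfrak{A}}
\newcommand\frkB{\mathfrak{B}}
\newcommand\X{\mathfrak{X}}
\newcommand\U{\mathcal{U}}
\newcommand\W{\mathcal{W}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\bG{\overline{\mathcal{G}}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\sQ{\mathsf{Q}}
\newcommand\bQ{\overline{\mathsf{Q}}}
\newcommand\irr{\textup{irr}}
\newcommand\SW{\textup{SW}}
\newcommand\del{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
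\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{$\U(\h)$-finite modules and quivers:\\ the abelian category generated by $\frkA^{\irr}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a simple Lie algebra of rank $n\ge2$ and let $\frkA$ be the category of $\g$-modules that are finitely generated over $\U(\h)$. Mendon\c{c}a \cite{Men24} classified the simple objects of the subcategory $\frkA^\irr$ in type C, and in type A for non-integral and singular central characters. We determine the whole Serre subcategory generated by $\frkA^\irr$: modules of every length, and all morphisms between them. Its blocks are the categories of nilpotent representations of explicit quivers with relations. This holds for all central characters, integral regular ones included, apart from the integral central characters of $\lie{sl}(3)$. There the description fails, and we find the additional extensions.

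We also prove that all objects of $\frkA$ have finite length and describe $\frkA$ in terms of a Weyl algebra. For every $n\ge2$ we list the indecomposable objects of $\frkA^\irr$ and give a necessary and sufficient condition for an object of $\frkA$ to be $\U(\h)$-free.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsubsection*{The big picture}
A list of simple modules does not say how they can be put together. For cuspidal weight modules over a simple Lie algebra $\g$, both questions have been answered. Mathieu \cite{Mat00} found the simple objects. The category was then described by Britten, Khomenko, Lemire and Mazorchuk \cite{BKLM04} in type C, and by Grantcharov and Serganova \cite{GS10} in type A.

At the other extreme are the modules on which a Cartan subalgebra $\h$ acts freely. Nilsson \cite{N15,N16} listed those of rank one. Mendon\c{c}a \cite{Men24} placed them in the abelian category $\frkA$ of $\U(\h)$-finite modules. He singled out the subcategory $\frkA^\irr$ of modules that the weighting functor sends to an irreducible almost-coherent family. He classified its simple objects in type C \cite[Theo.~5.1]{Men24}, in type A for non-integral and singular central characters \cite[Theo.~5.10]{Men24}, and for $\lie{sl}(3)$. For the remaining characters he conjectured an answer in terms of the exponential tensor modules of \cite{GN22}.

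Less is known about objects that are not simple. The category $\frkA$ contains certain parabolic categories $\cO$ \cite{Men24}. It also contains a Whittaker category whose blocks were identified with cuspidal blocks by Liu and Li \cite{LL23}. Each of these involves only finitely many simple modules of a given central character. For $\lie{sl}(2)$, Grantcharov, Nguyen and Zhao \cite{GNZ26} give a matrix normal form for free modules and study a family of indecomposable ones. Here we determine how all the simple objects of $\frkA^\irr$ extend one another.

\subsubsection*{Overview of the results}
Let $\frkB$ be the Serre subcategory of $\frkA$ generated by $\frkA^\irr$, and let $\frkB^\chi$ be its part with generalized central character $\chi$. It contains infinite dimensional modules only if $\chi$ lies in the set $\X^\infty$ of central characters of cuspidal modules, which is empty outside types A and C.

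Put $N=n$ and $\Gamma=\{\pm1\}$ for $\lie{sp}(2n)$, and $N=n+1$ and $\Gamma=\C^\times$ for $\lie{sl}(n+1)$. Take the doubled complete bipartite graph on two copies of $\C^\times$, and let $\sQ$ be its $N$-th Cartesian power, with commuting squares as relations. The group $\Gamma$ acts freely on $\sQ$. Let $\cR$ be the category of finite dimensional nilpotent representations of $\sQ/\Gamma$. Let $\cR[z]$ be the category of objects of $\cR$ equipped with a nilpotent endomorphism $z$. Finally, $\widehat\cR$ is obtained by joining $n$ copies of $\cR[z]$ in a chain and adding one vertex (Definition~\ref{def:Rhat}).

\begin{theo*}[\ref{theo:C}, \ref{theo:A}, \ref{theo:Areg}]
Let $n\ge2$ and $\chi\in\X^\infty$.
\begin{enumerate}
\item If $\g=\lie{sp}(2n)$, then $\frkB^\chi\simeq\cR$.
\item If $\g=\lie{sl}(n+1)$, and $\chi$ is non-integral or $\chi$ is singular and $n\ge3$, then $\frkB^\chi\simeq\cR[z]$.
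\item If $\g=\lie{sl}(n+1)$, $\chi$ is integral regular and $n\ge3$, then $\frkB^\chi\simeq\widehat\cR$.
\end{enumerate}
\end{theo*}

The two classification theorems of \cite{Men24} concern the one-dimensional representations in (i) and (ii). The first step of the proof applies to every $\U(\h)$-finite module.

\begin{theo*}[\ref{lem:length}, \ref{theo:weyl}, \ref{cor:G}, \ref{theo:zigzag}]
Let $n\ge2$ and $\chi\in\X^\infty$. Every object of $\frkA$ has finite length. In type C, $\frkA^\chi$ is equivalent to the category of $\Z/2$-graded modules over the Weyl algebra that are finite over the Euler operators. In type A, a non-integral or singular $\frkA^\chi$ is equivalent to a category $\bG_c$ of graded modules over the Weyl algebra. An integral regular $\frkA^\chi$, taken modulo finite dimensional modules, is equivalent to the category of representations in $\bG_0$ of a deformed zigzag algebra.
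\end{theo*}

The categories $\cR$, $\cR[z]$ and $\widehat\cR$ are wild, so their indecomposable objects cannot be listed. Those of $\frkA^\irr$ can, for all $n\ge2$ (Theorem~\ref{theo:irr}), and the simple ones are as Mendon\c{c}a predicted. Theorem~\ref{theo:free} computes the projective dimension over $\U(\h)$ of any object of $\frkA$ with integral regular central character in type A. This complements the freeness theorem \cite[Theo.~3.9]{Men24}.

The condition $n\ge3$ above is necessary. For a singular character of $\lie{sl}(3)$, the category $\cR[z]$ still embeds fully in $\frkB^\chi$, but there are more arrows, which Proposition~\ref{prop:sl3} determines. We do not find the relations that involve these arrows. A full presentation of the integral blocks of $\frkB$ for $\lie{sl}(3)$ therefore remains open.

Several tools come from elsewhere. Presenting modules over a Weyl algebra by quiver data is in the spirit of \cite{KV06} and, in one variable, of \cite{Boa12}. The passage to $\sQ/\Gamma$ imitates the push-down functor of covering theory \cite{BoG82}. Translation from the walls and the deformed zigzag algebra appear for cuspidal modules in \cite{GS10,MS11}. The finite dimensional module is attached by the construction of MacPherson and Vilonen \cite{MV86}.

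\section{General conventions and preliminary results}

The ground field is $\C$, the rank $n$ of $\g$ is at least $2$, and $Q$ is the root lattice. \emph{Singular} means integral and singular.

We use two facts on Serre quotients \cite[Ch.~III]{Gab62}. First, an exact functor with a fully faithful left adjoint identifies its target with the quotient by its kernel. Second, call an object $Y$ \emph{closed} if $\Hom(K,Y)=\Ext^1(K,Y)=0$ for all $K$ in the Serre subcategory. Morphisms into a closed object do not change on passing to the quotient.

\subsection{$\U(\h)$-finite modules and the weighting functor}
The weighting of a $\g$-module $M$ is the weight module $\W(M)=\bigoplus_{\lambda\in\h^*}M/\m_\lambda M$, where $\m_\lambda\subset\U(\h)$ is the maximal ideal at $\lambda$. For $t\in\h^*/Q$, the summand with weights in $t$ is $\W(M)[t]$.

\begin{prop}[{\cite[Sections 2 and 3]{Men24}}]\label{prop:Men}
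\begin{enumerate}
\item $\frkA$ is stable under subquotients, extensions and tensoring with finite dimensional modules. The functor $\W$ is right exact and commutes with such tensor products. It and its derived functor $\W_1$ preserve generalized central characters.
\item Let $M\in\frkA$ be simple and infinite dimensional. Then $\g$ has type A or C, $M$ is torsion free over $\U(\h)$, $\W_1(M)$ is finite dimensional, and $M$ is locally free away from the support of $\W_1(M)$. If its central character is non-integral or singular, then $M$ is free.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:length}
Every object of $\frkA$ has finite length.
\end{lem}
\begin{proof}
Suppose first that $M\in\frkA$ is a torsion $\U(\h)$-module. Its support is a proper closed subset of $\h^*$, and by Nakayama's lemma it is the set of weights of $\W(M)$. Each $\W(M)[t]$ has bounded multiplicities and non-dense support, so it is finite dimensional \cite[Section~3]{Mat00}. The support of $M$ therefore consists of integral weights. Being closed and countable, it is finite, so $\dim M<\infty$.

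Now let $M_0\supseteq M_1\supseteq\cdots$ be a chain in $\frkA$. We may assume that all terms have the same rank, so that each $M_0/M_i$ is finite dimensional. Its weight multiplicities are at most the number of $\U(\h)$-generators of $M_0$. Every simple finite dimensional module has zero or a minuscule weight among its weights, so the length of $M_0/M_i$ is bounded. Thus the objects of $\frkA$ are artinian as well as noetherian.
\end{proof}

It follows that $\frkA=\bigoplus_\chi\frkA^\chi$, and that all objects of $\frkA^\chi$ are free if $\chi$ is non-integral or singular. Also, $M\mapsto\W(M)[t]$ is exact for non-integral $t$.

A weight module with finite multiplicities is \emph{cuspidal} if all root vectors act bijectively. If its support is one coset, its \emph{degree} is the common dimension of its weight spaces. \emph{Generic} means outside countably many hypersurfaces. For generic $t$, the module $\W(M)[t]$ is cuspidal of degree $\rank M$ \cite[Section~4]{Men24}.

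Irreducibility of the family $\W(M)$ means that a weight space, in some coset along which $M$ is locally free, is simple over the centralizer of $\h$. By Burnside's theorem this is an open condition on the weight. A cuspidal module supported on one coset is simple exactly when one of its weight spaces is. Hence
\begin{equation}\label{eq:irr}
M\in\frkA^\irr\iff \W(M)[t]\text{ is simple for generic }t.
\end{equation}
So the Serre subcategory $\frkB$ generated by $\frkA^\irr$ consists of the modules in $\frkA$ whose infinite dimensional composition factors all lie in $\frkA^\irr$.

\subsection{The Weyl algebra}
Let $N$ and $\Gamma$ be as in the introduction, with $\Gamma$ regarded as a discrete group. Let $\cD$ be the Weyl algebra on $x_1,\dots,x_N,\del_1,\dots,\del_N$, and put $\theta_i=x_i\del_i$ and $E=\sum_i\theta_i$. An element $\gamma\in\Gamma$ acts by $x_i\mapsto\gamma x_i$, $\del_i\mapsto\gamma^{-1}\del_i$. We write $[\gamma]$ for the corresponding element of $\cD\rtimes\Gamma$.

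For commuting elements $y=(y_1,\dots,y_r)$ of $\cD$, let $H^*(y;M)$ be the Koszul cohomology of a module $M$. It vanishes if some $y_i$ acts bijectively. If $r=N$ and each $y_i$ is a polynomial of degree one in $x_i$ or in $\del_i$, it equals $\Ext^*_\cD(\cD/\sum\cD y_i,M)$.

In type C, the symmetrized quadratic elements give a surjection $\U(\g)\to\cD^\Gamma$ that identifies $\U(\h)$ with $\C[\theta]$. The center acts by the Shale--Weil character $\chi_\SW$, which is non-integral.

In type A, the matrix units map to the $x_i\del_j$. The algebra $\cD^\Gamma$ is generated by $\g$ and $E$, and $\C[\theta]=\U(\h)[E]$. The center $Z(\g)$ maps into $\C[E]$, and evaluation at $E=c$ gives the central character $\chi_c$ of highest weight $c\omega_1$. Call $c$ \emph{good} if $c\notin\Z$ or $c\in\{-1,\dots,-n\}$, that is, if $\chi_c$ is non-integral or singular. The Fourier automorphism $x_i\mapsto\del_i$, $\del_i\mapsto-x_i$ sends $E$ to $-E-N$ and induces the negative transpose $\tau$ on $\g$.

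Still in type A, let $Y=\bigoplus Y_m$ be a $\cD$-module with $E-m$ nilpotent on $Y_m$. These nilpotent operators form a $\cD$-endomorphism $z$ of $Y$. Let $\Lambda^k$ be the $k$-th exterior power of the span of $\xi_i=dx_i$, and put
\[
\Omega^k(Y)=Y_{-k}\otimes\Lambda^k,\qquad d=\sum_i\del_i\otimes\xi_i,\qquad \iota=\sum_ix_i\otimes\frac{\del}{\del\xi_i}.
\]
The maps $d$ and $\iota$ commute with $\g$, and
\begin{equation}\label{eq:cartan}
d^2=0,\qquad\iota^2=0,\qquad d\iota+\iota d=z.
\end{equation}

\subsection{Cuspidal modules}
For $\mu\in(\C\setminus\Z)^N$ put $|\mu|=\sum\mu_i$ and $\cF^\mu=x^\mu\C[x_1^{\pm1},\dots,x_N^{\pm1}]$. We need the following known results.

\begin{theo}\label{theo:cusp}
\begin{enumerate}
\item \textup{\cite{BG80,Mat00,GS10}} Let $\chi\in\X^\infty$. A translation functor gives an equivalence between the modules with generalized central character $\chi$ and those with generalized central character $\chi_\SW$ in type C, or $\chi_c$ with $c$ good or $c=0$ in type A.
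\item \textup{\cite{BKLM04,Mat00}} In type C, cuspidal modules are semisimple. The simple ones with central character $\chi_\SW$ are the even parts of the $\cF^\mu$.
\item \textup{\cite[Theo.~1.1(a)]{GS10}} In type A, let $c=|\mu|$ be good. The cuspidal modules with generalized central character $\chi_c$ and support $\mu+Q$ form a category equivalent to that of finite dimensional $\C[[z]]$-modules. Its simple object is $\cF^\mu_c$.
\item \textup{\cite[Section~11]{Mat00}, \cite[Section~6]{GS10}} In type A, let $|\mu|=0$. The twisted de Rham complex $(\Ker\iota,d)\subset\Omega^\bullet(\cF^\mu)$ of projective space is exact. The images $S_k\subset\Omega^k(\cF^\mu)$ of its differentials, $1\le k\le n$, are the pairwise non-isomorphic simple cuspidal modules with central character $\chi_0$ and support $\mu+Q$.
\end{enumerate}
\end{theo}

The equivalences in (i) preserve $\frkA$ and commute with $\W$, so they preserve $\frkA^\irr$ and $\frkB$. It is therefore enough to consider $\chi_\SW$, the $\chi_c$ with $c$ good, and $\chi_0$.

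In (iv) the complex $(\Omega^\bullet(\cF^\mu),\iota)$ is also exact, since $x_1$ is invertible. Hence, for $1\le k,l\le n$,
\begin{equation}\label{eq:mkl}
[\Omega^l(\cF^\mu):S_k]=m_{kl},\qquad\text{where }m_{kk}=2,\quad m_{k,k\pm1}=1,\quad m_{kl}=0\text{ otherwise}.
\end{equation}

\section{Quivers and modules over the Weyl algebra}

\subsection{The quiver $\sQ$}
\begin{defin}
The vertices of $\sQ$ are the tuples $v=(v_1,\dots,v_N)$ with $v_i\in\C^\times x_i\cup\C^\times\del_i$. There is one arrow $v\to w$ of \emph{colour} $i$ whenever $[v_i,w_i]\ne0$ and $v_j=w_j$ for all $j\neq i$. For $i\ne j$, the paths with colours $(i,j)$ and $(j,i)$ between the same two vertices are declared equal.
\end{defin}

A representation $X=\bigoplus X_v$ is \emph{nilpotent} if it is finite dimensional and all long paths act by zero. Let $T_i\in\End X$ be the sum of the arrows of colour $i$. The relations say that the $T_i$ commute. Define
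\[
P(X)=(\cD\otimes X)\big/\big\langle\,(v_i-1)\otimes u-1\otimes T_iu\ :\ u\in X_v,\ 1\le i\le N\,\big\rangle.
\]
The simple representation at $v$ gives the simple module $P_v=\cD/\sum_i\cD(v_i-1)$, with generator $1_v$. It is a tensor product of exponential modules and of delta modules at non-zero points. Each $v_i-1$ acts locally nilpotently on it, so the $P_v$ are pairwise non-isomorphic. Moreover $P_v=\C[\theta]1_v$ is free of rank one. Let $\cE$ be the category of $\cD$-modules of finite length with composition factors among the $P_v$.

\begin{prop}\label{prop:E}
The functor $P$ is an equivalence from the nilpotent representations of $\sQ$ to $\cE$.
\end{prop}
\begin{proof}
Let first $N=1$. Here we allow spaces of any dimension, and consider all representations having a finite filtration whose factors are each concentrated at one vertex. The map $f\otimes u\mapsto f(v-1)\otimes u-f\otimes Tu$ on $\cD\otimes X$ is injective, as one sees from the terms of highest degree. It is thus a free resolution of $P(X)$, and $P$ is exact. Consider the two complexes
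\begin{align*}
\textstyle\bigoplus_v\Hom(X_v,X'_v)&\longrightarrow\textstyle\bigoplus_{v\to w}\Hom(X_v,X'_w),& g&\mapsto T'g-gT,\\
\Hom(X,P(X'))&\longrightarrow\Hom(X,P(X')),& g&\mapsto (v-1)g-gT\ \text{ on }X_v.
\end{align*}
The first computes morphisms and extensions of representations, and the second computes $\Ext^*_\cD(P(X),P(X'))$. The map $X'\to P(X')$ gives a morphism from the first to the second, which on cohomology is the map induced by $P$.

This morphism is a quasi-isomorphism. Both complexes are exact in $X$ and in $X'$, so we may assume that these are concentrated at vertices $v$ and $w$. There are three cases for the operator $v-1$ on $P_w$.
\begin{itemize}
\item If $v=w$, it is surjective with kernel $\C1_w$.
\item If $v\ne w$ are proportional, it is bijective.
\item If $[v,w]\neq0$, then $P_w=\C[v]1_w$. So it is injective, and $\C1_w$ is a complement of its image.
\end{itemize}
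In each case the cohomologies agree. Hence $P$ is fully faithful and its image is closed under extensions.

For $N>1$ write $\cD=\cD_1\otimes\cD'$, where $\cD_1$ is generated by $x_1,\del_1$. Let $M\in\cE$. By the first part, as a $\cD_1$-module $M$ comes from a representation $X'$ of the quiver in one variable. By full faithfulness, $\cD'$ acts on $X'$. A composition series of $M$ gives a filtration of $X'$ whose factors are modules $P_{(v_2,\dots,v_N)}$ placed at one vertex. So $\cE$ is equivalent to the category of nilpotent representations of the one-variable quiver in the category $\cE$ of $\cD'$. By induction these are the nilpotent representations of $\sQ$, and the composite functor is $P$.
\end{proof}

The group $\Gamma$ acts freely on $\sQ$ through its action on $\cD$. Let $\bQ=\sQ/\Gamma$, with the images of the relations of $\sQ$. Let $\cR$ be its category of nilpotent representations. We use the same letter for a vertex and its orbit.

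The $\cD\rtimes\Gamma$-module $I_v=\bigoplus_\gamma[\gamma]P_v$ is simple, since the $[\gamma]P_v\simeq P_{\gamma v}$ are pairwise non-isomorphic. Let $\cE^\Gamma$ be the category of $\cD\rtimes\Gamma$-modules of finite length with composition factors among the $I_v$.

\begin{cor}\label{cor:EG}
Pull-back to $\sQ$, followed by $P$, is an equivalence $\cR\simeq\cE^\Gamma$.
\end{cor}
\begin{proof}
Passing to filtered unions, $P$ becomes an equivalence between unions of nilpotent representations and unions of objects of $\cE$. It commutes with twisting by $\Gamma$, so it matches the equivariant objects on the two sides. Pull-backs of objects of $\cR$ are unions of nilpotent representations. Objects of $\cE^\Gamma$ are unions of objects of $\cE$, because a finitely generated $\cD$-submodule is noetherian and has a finite filtration by direct sums of modules $P_v$. The simple representation of $\bQ$ at $v$ corresponds to $I_v$, and the result follows by taking iterated extensions.
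\end{proof}

\subsection{The algebra $B$ and the category $\widehat\cR$}
Let $B$ be the path algebra over $\C[z]$ of the quiver with vertices $1,\dots,n$ and arrows $a\colon k\to k+1$, $b\colon k+1\to k$, modulo the relations
\begin{equation}\label{eq:B}
a^2=b^2=0,\qquad aba=za,\qquad bab=zb,\qquad ab+ba=z\ \text{ at the vertices }1<k<n.
\end{equation}
Paths are composed from right to left, and $e_k$ is the idempotent at $k$. The $\C[z]$-module $e_kBe_l$ is spanned by $m_{kl}$ \emph{standard paths}: an arrow if $|k-l|=1$, and $e_k$ together with one loop of length two if $k=l$. They form a basis, as the proof of Theorem~\ref{theo:zigzag} will also show.

Let $\mathcal C$ be a $\C[z]$-linear abelian category with $z$ nilpotent on each object. Let $\Rep(B,\mathcal C)$ be the category of tuples $X=(X_1,\dots,X_n)$ in $\mathcal C$ with morphisms $a,b$ satisfying \eqref{eq:B}. Paths of length three lie in $zB$. So the simple objects are the pairs $(Y,k)$, with $Y$ simple and placed at the vertex $k$.

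We call a finite direct sum of objects $Be_l\otimes_{\C[z]}Y$ \emph{induced}. We have $\Hom(Be_l\otimes Y,X)=\Hom(Y,X_l)$, so every $X$ is functorially a quotient of an induced object.

Let $\Sigma_\del$ be the set of vertices with all $v_i\in\C^\times\del_i$, and $\Sigma_x$ the set of those with all $v_i\in\C^\times x_i$. The other vertices are \emph{mixed}. For $Z\in\cR[z]$, let $Z^\del$ and $Z^x$ be the sums of the spaces $Z_v$ over the orbits in $\Sigma_\del$ and in $\Sigma_x$. For $X\in\Rep(B,\cR[z])$ put
\[
\Psi_!(X)=X_1^\del/bX_2^\del\ \oplus\ X_n^x/aX_{n-1}^x,\qquad
\Psi_*(X)=\Ker(a|X_1^\del)\ \oplus\ \Ker(b|X_n^x).
\]
By \eqref{eq:B}, the operator $(z-ba)\oplus(z-ab)$ induces a map $\ell_X\colon\Psi_!(X)\to\Psi_*(X)$.

\begin{defin}\label{def:Rhat}
An object of $\widehat\cR$ consists of an object $X\in\Rep(B,\cR[z])$, a finite dimensional space $V$, and linear maps
\[
\Psi_!(X)\xrightarrow{\ \alpha\ }V\xrightarrow{\ \beta\ }\Psi_*(X)\qquad\text{with}\qquad\beta\alpha=\ell_X.
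\]
Morphisms are pairs of morphisms compatible with $\alpha$ and $\beta$.
\end{defin}

The quiver of $\widehat\cR$ thus has vertices $(v,k)$ and one more vertex. The latter is joined in both directions to $(v,1)$ for $v\in\Sigma_\del$, and to $(v,n)$ for $v\in\Sigma_x$.

\section{Category $\frkA$ and the Weyl algebra}

\subsection{Non-integral and singular central characters}

\begin{theo}\label{theo:weyl}
\begin{enumerate}
\item In type C, $\frkA^{\chi_\SW}$ is the category of $\cD^\Gamma$-modules that are finite over $\C[\theta]$. It is equivalent to the category of $\cD\rtimes\Gamma$-modules that are finite over $\C[\theta]$.
\item In type A, for good $c$, $\frkA^{\chi_c}$ is the category of $\cD^\Gamma$-modules that are finite over $\C[\theta]$ and on which $E-c$ is nilpotent.
\end{enumerate}
In both cases the objects of $\frkA^\irr$ are the modules of rank one.
\end{theo}
\begin{proof}
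Let $M$ lie in $\frkA^{\chi_\SW}$ or $\frkA^{\chi_c}$, and let $t$ be generic. If a weight vector $u\in\U(\g)$ kills $\W(M)[t]$, then $uM\subseteq\bigcap_{\lambda\in t}\m_\lambda M$. This is zero, since $M$ is free and $t$ is Zariski dense. So every two-sided ideal that kills $\W(M)[t]$ kills $M$.

In type C, Theorem~\ref{theo:cusp}(ii) now shows that the action on $M$ factors through $\cD^\Gamma$. The identity $1=\del_1x_1-x_1\del_1$ shows that $\cD$ is strongly graded by $\Z/2$. Hence $\cD\otimes_{\cD^\Gamma}-$ is an equivalence onto $\cD\rtimes\Gamma$-modules. It preserves finiteness, because $x_i$ and $\del_i$ are semilinear over $\C[\theta]$.

In type A, consider the central elements given by the second and third power sums under the Harish-Chandra isomorphism. Up to non-zero factors and an additive constant, they map to $E(E+N)$ and $E(E+N)(2E+N)$. Here $n\ge2$ is used. These polynomials have no common critical point. So $Z(\g)\to\C[E]/(E-c)^r$ is onto for each $r$, and hence so is
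\[
\pi_r\colon\U(\g)\to\cD^\Gamma/(E-c)^r .
\]
For $|\mu|=c$ consider the $\cD^\Gamma$-module $(x_1\cdots x_N)^{z/N}\cF^\mu_c\otimes\C[z]/(z^r)$. It is a cuspidal $\g$-module of length $r$. A central element acts on it as $z=E-c$. This element kills the composition factors, while $z^{r-1}\ne0$, so the module is indecomposable. By Theorem~\ref{theo:cusp}(iii), these are all the indecomposable objects of the block. Thus $\Ker\pi_r$ kills $\W(M)[t]$, and hence $M$, for large $r$. This proves (ii).

The last assertion follows from \eqref{eq:irr}, since the simple cuspidal modules involved have degree one.
\end{proof}

In type A, let $\cG_c$ be the category of $\cD$-modules $Y=\bigoplus_{m\in c+\Z}Y_m$ such that $E-m$ is nilpotent on $Y_m$ and each $Y_m$ is finite over $\C[\theta]$. It is a Serre subcategory of all $\cD$-modules. From $\sum x_i\del_i=E$ and $\sum\del_ix_i=E+N$ we get
\[
Y_m=\textstyle\sum_ix_iY_{m-1}\quad(m\ne0),\qquad Y_m=\sum_i\del_iY_{m+1}\quad(m\neq-N).
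\]
So $Y$ is finitely generated, and if one component with good index vanishes, then all of them do. In that case call $Y$ \emph{negligible}.

For $c\notin\Z$, only $0$ is negligible. For $c\in\Z$, a negligible module is $Y_{\ge0}\oplus Y_{\le-N}$, with the $\del_i$ locally nilpotent on the first summand and the $x_i$ on the second. It is therefore a finite direct sum of copies of $\cO=\cD/\sum\cD\del_i$ and $\delta=\cD/\sum\cD x_i$. Let $\bG_c$ be the quotient of $\cG_c$ by the negligible modules.

\begin{cor}\label{cor:G}
For every good $m\in c+\Z$, the functor $Y\mapsto Y_m$ is an equivalence $\bG_c\simeq\frkA^{\chi_m}$.
\end{cor}
\begin{proof}
On $\cG_c$ this functor is exact, and $\cD\otimes_{\cD^\Gamma}-$ is a fully faithful left adjoint. The adjoint takes values in $\cG_c$ by semilinearity of the $x_i$ and $\del_i$.
\end{proof}

Good components are $\U(\h)$-free, so $\theta_i$ and $\theta_i+1$ act injectively on them. Hence $x_1$ and $\del_1$ are injective between consecutive good components. These components therefore have a common rank, which we call $\rank Y$. It is positive for $Y\neq0$ in $\bG_c$. Likewise, in type C, the even and odd parts of a module in Theorem~\ref{theo:weyl}(i) are free of the same rank.

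\subsection{Modules of rank one}
In type A define $Y_v\in\cG_c$ by $(Y_v)_m=P_v/(E-m)P_v$, with $x_i$ raising and $\del_i$ lowering the index. It has rank one. There is an exact sequence of $\cD$-modules
\begin{equation}\label{eq:res}
0\to\widetilde P_v\xrightarrow{\ \zeta\ }\widetilde P_v\to Y_v\to0,\qquad\widetilde P_v=\bigoplus_{m\in c+\Z}P_v,
\end{equation}
where $\zeta$ is $E-m$ on the $m$-th summand. The next lemma restates Nilsson's classification \cite{N15,N16} for these central characters.

\begin{lem}\label{lem:rankone}
In type A, every object of rank one in $\bG_c$ is isomorphic to some $Y_v$. In type C, every module of rank one in $\frkA^{\chi_\SW}$ corresponds to some $I_v$.
\end{lem}
\begin{proof}
Let $y,y'$ be free generators of two consecutive good components, or of the even and odd parts. In type A the object is simple, so $z=0$ and $E$ acts on each of the two components by a scalar. Write $x_iy=p_iy'$ and $\del_iy'=q_iy$. The relation $x_i\del_iy'=\theta_iy'$ factors a polynomial of degree one. So
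\[
p_i=\kappa_i\theta_i^{\epsilon_i},\qquad q_i=\kappa_i^{-1}(\theta_i+1)^{1-\epsilon_i},\qquad\kappa_i\in\C^\times,\ \epsilon_i\in\{0,1\}.
\]
Put $v_i=\kappa_i^{-1}x_i$ if $\epsilon_i=0$, and $v_i=\kappa_i\del_i$ if $\epsilon_i=1$. Then $x_i1_v=p_i1_v$ and $\del_i1_v=q_i1_v$ in $P_v$. In type A these formulas determine the action of $\cD^\Gamma$, and Corollary~\ref{cor:G} finishes the proof.

In type C, exchanging $y$ and $y'$ gives further data $\kappa_i',\epsilon_i'$. From $x_ix_jy=x_jx_iy$ we find that $\epsilon_i'=\epsilon_i$ and that $\kappa_i'/\kappa_i$ does not depend on $i$. After rescaling $y'$ we have $\kappa'_i=\kappa_i$, and the module is $I_v$.
\end{proof}

\subsection{Integral regular central characters}
For the rest of this section $\g=\lie{sl}(n+1)$ and $c=0$. For $1\le k\le n$, the functor $\Omega^k$ is well defined and exact on $\bG_0$.

Its values lie in $\frkA^{\chi_0}$. To see this, note that $\cD^\Gamma\otimes\End\Lambda^k$ acts faithfully on $\bigoplus_{m\ge1}\C[x]_m\otimes\Lambda^k$. The $m$-th term is the sum of two simple modules, with highest weights $m\omega_1+\omega_k$ and $(m-1)\omega_1+\omega_{k+1}$, where $\omega_N=0$. So each $u\in Z(\g)$ satisfies an identity $(u-p(E))(u-p'(E))=0$, where $p(m)$ and $p'(m)$ are its two eigenvalues. At $m=-k$ both weights lie in the dot orbit of $0$. Hence $u-\chi_0(u)$ is nilpotent on $\Omega^k(Y)$.

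Put $\Theta_kM=(M\otimes(\Lambda^k)^*)^{\chi_{-k}}$. By Corollary~\ref{cor:G}, there is an exact functor $R_k\colon\frkA^{\chi_0}\to\bG_0$ with $(R_kM)_{-k}=\Theta_kM$. It is both left and right adjoint to $\Omega^k$.

Call a pair $(v,k)$ \emph{special} if $v\in\Sigma_\del$ and $k=1$, or if $v\in\Sigma_x$ and $k=n$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item The trivial module occurs in $\Omega^k(Y_v)$ once if $(v,k)$ is special, and not at all otherwise.
\item For $M\in\frkA^{\chi_0}$ and generic $t=\mu+Q$, we have $\rank R_kM=[\W(M)[t]:S_k]$.
\item For $Y\in\bG_0$, we have $\rank R_k\Omega^l(Y)=m_{kl}\rank Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v\in\Sigma_\del$. Then $P_v=\C[x]e^{x_1'}$ for a linear form $x_1'$ whose coefficients are all non-zero. The stabilizer $\lie q$ of the line $\C x'_1$ is a parabolic subalgebra, and $\g=\h\oplus\lie q$. So a parabolic Verma module for $\lie q$ is $\U(\h)$-free, with rank the dimension of the inducing module. Complete $x_1'$ to a system of linear coordinates. In these coordinates, label the parabolic Verma modules by highest weight plus $\rho=(n,\dots,0)$.

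The class of $e^{x_1'}$ in $(Y_v)_{-l}$ is a generator and spans a $\lie q$-module of weight $-l\omega_1$. Comparing ranks gives $(Y_v)_{-l}=\Delta(n-l\,|\,n-1,\dots,0)$. Tensoring a parabolic Verma module with $\Lambda^l$, or with its dual, gives a Verma flag. Its labels arise by adding, or subtracting, $1$ in $l$ places, in all the ways that keep the last $n$ entries distinct.

Let $\Delta_j$ be the module whose label is a permutation of $\rho$ beginning with $n-j$. Then $\Omega^l(Y_v)$ has a flag with factors $\Delta_{l-1}$ and $\Delta_l$. The trivial module occurs only in $\Delta_0$, and there once. This proves (i) for $v\in\Sigma_\del$. The Fourier automorphism exchanges $\Sigma_\del$ with $\Sigma_x$ and $\Omega^k$ with $\Omega^{N-k}$, which gives (i) for $v\in\Sigma_x$. If $v$ is mixed, some product $v_iv_j$ is a root vector. It is locally unipotent on $\Omega^k(Y_v)$, so there is no trivial subquotient.

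To obtain the character $\chi_{-k}$ from $\Delta_j$, one must lower exactly the entries $n,\dots,n-k+1$. The last $n$ entries stay distinct only for $j\in\{k-1,k\}$, and then the result has rank one. So $\Theta_k\Omega^l(Y_v)$ has rank $m_{kl}$ for $v\in\Sigma_\del$. Applying $\W$ and Theorem~\ref{theo:cusp}(iii), we get
\[
\deg\Theta_k\Omega^l(\cF^\mu)=m_{kl}.
\]
This gives (iii), since a generic part of $\W(Y_{-l})$ has $\rank Y$ composition factors, all isomorphic to $\cF^\mu_{-l}$.

Finally, $\Theta_kS_k\ne0$ by adjunction, because $S_k\subset\Omega^k(\cF^\mu)$. Comparison with \eqref{eq:mkl} forces $\deg\Theta_kS_j$ to be $1$ for $j=k$ and $0$ otherwise. This gives (ii).
\end{proof}

By \eqref{eq:cartan}, $B$ acts on the right on $\bigoplus_{k=1}^n\Omega^k$, with $a$ acting as $\iota$ and $b$ as $d$. By adjunction it acts on the left on the right adjoints $R_k$. We obtain an exact functor
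\[
R=(R_1,\dots,R_n)\colon\frkA^{\chi_0}\to\Rep(B,\bG_0).
\]

\begin{theo}\label{theo:zigzag}
The functor $R$ identifies $\Rep(B,\bG_0)$ with the quotient of $\frkA^{\chi_0}$ by the finite dimensional modules. It has fully faithful left and right adjoints $j_!$ and $j_*$, and $j_!(Be_l\otimes Y)=\Omega^l(Y)$. The canonical map $\nu\colon j_!\to j_*$ is an isomorphism on induced objects. A module $M$ lies in $\frkA^\irr$ if and only if $RM\simeq(Y_v,k)$ for some $v$ and $k$.
\end{theo}
\begin{proof}
The kernel of $R$ and the last assertion are given by Lemma~\ref{lem:count}(ii), Lemma~\ref{lem:rankone} and \eqref{eq:irr}.

The standard paths give natural maps
\[
Y^{\oplus m_{kl}}\twoheadrightarrow e_kBe_l\otimes_{\C[z]}Y\to R_k\Omega^l(Y).
\]
We claim that the composite, and hence each map, is an isomorphism. The outer terms are exact in $Y$, so we may take $Y$ simple. Then $z=0$ and $\End Y=\C$.

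The endomorphism $\iota d=-d\iota$ of $\Omega^k(Y)$ has square zero. It is not zero: the coefficient of $\xi_2\cdots\xi_{k+1}$ in $\iota d(y\otimes\xi_1\cdots\xi_k)$ is $\pm x_1\del_{k+1}y$, and $x_{k+1}\del_1x_1\del_{k+1}=\theta_{k+1}(\theta_1+1)$ acts injectively. So the standard paths give linearly independent elements of $\Hom(\Omega^kY,\Omega^lY)=\Hom(Y,R_k\Omega^lY)$. The composite is therefore injective. It is bijective by Lemma~\ref{lem:count}(iii).

Thus $R\Omega^l(Y)=Be_l\otimes Y$, and $R$ induces bijections
\[
\Hom_\g(\Omega^lY,M)=\Hom(Y,R_lM)=\Hom(Be_l\otimes Y,RM).
\]
Any $X$ is the cokernel of a map between induced objects. The cokernel $j_!X$ of the corresponding map of $\g$-modules represents $\Hom(X,R-)$, and $Rj_!X=X$ by exactness. Hence $R$ is a quotient functor.

The modules $\Omega^l(Y)$ are closed. Indeed, the central characters of $(\Lambda^l)^*$ and $Y_{-l}$ differ, so
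\begin{equation}\label{eq:acyclic}
\Ext^*_\g(\C,\Omega^lY)=\Ext^*_\g((\Lambda^l)^*,Y_{-l})=0.
\end{equation}
The other adjunction gives a map
\begin{equation}\label{eq:unit}
M\to\textstyle\bigoplus_k\Omega^k(R_kM),
\end{equation}
whose kernel is killed by $R$. Taking $M=j_!X$, we see that $X$ embeds functorially in an induced object. So $X$ is the kernel of a map between induced objects. The kernel $j_*X$ of the corresponding map of closed modules represents $\Hom(R-,X)$, and $Rj_*X=X$. On induced objects $j_*=j_!$, again because the $\Omega^l(Y)$ are closed.
\end{proof}

\subsection{Attaching the trivial module}
Let $J$ be the injective hull of $\C$ among all $\g$-modules, and put $\phi(M)=\Hom_\g(M,J)^*$. This functor is exact on $\frkA^{\chi_0}$, and $\dim\phi(M)=[M:\C]$. The finite dimensional objects of $\frkA^{\chi_0}$ are the trivial modules $\C^r$, and $\phi$ identifies them with vector spaces. The adjunction maps $j_!RM\to M\to j_*RM$ have trivial kernels and cokernels in this sense, and their composite is $\nu_{RM}$.

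\begin{prop}\label{prop:glue}
The functor $M\mapsto(RM,\ \phi j_!RM\to\phi M\to\phi j_*RM)$ is an equivalence from $\frkA^{\chi_0}$ to the category of tuples $(X,V,\alpha,\beta)$. Here $X\in\Rep(B,\bG_0)$, $\dim V<\infty$, and $\phi j_!X\xrightarrow{\alpha}V\xrightarrow{\beta}\phi j_*X$ has composite $\phi(\nu_X)$.
\end{prop}
\begin{proof}
The pair $(R,\phi)$ is exact and kills no non-zero module, so the functor is faithful.

Let $(f,g)$ be a morphism between the tuples of $M$ and $M'$. In $M\oplus M'$, let $A_0$ be the image of the map from $j_!RM$ adjoint to $(1,f)$. Let $A_1$ be the kernel of the map to $j_*RM'$ adjoint to $(f,-1)$. Then $A_0\subseteq A_1$, and $R$ sends both to the graph of $f$. So $A_1/A_0$ is a trivial module. Compatibility with $\alpha$ and $\beta$ says that the graph of $g$ lies between $\phi A_0$ and $\phi A_1$. It therefore equals $\phi A$ for some $A_0\subseteq A\subseteq A_1$. Both $R$ and $\phi$ send the projection $A\to M$ to an isomorphism. So $A$ is the graph of a morphism inducing $(f,g)$, and the functor is full.

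Now let a tuple be given, and put $I=\im\nu_X$. Choose $K\subseteq\Ker\nu_X$ with $\phi K=\Ker\alpha$. Choose $I\subseteq M''\subseteq j_*X$ with $\phi M''=\im\beta$. Then $j_!X/K$ is an extension of $I$ by the trivial module $K'=\Ker\nu_X/K$. By Whitehead's second lemma, $\Ext^2_\g(M''/I,K')=0$. So this extension is the restriction of an extension $M$ of $M''$ by $K'$.

The tuple $(X,V_0,\alpha_0,\beta_0)$ of $M$ satisfies $\Ker\alpha_0=\Ker\alpha$, $\im\beta_0=\im\beta$ and $\Ker\beta_0\subseteq\im\alpha_0$. Fix a complement of $\im\beta\alpha$ in $\im\beta$. Write $V=\im\alpha\oplus V_1\oplus V_2$, where $\beta$ maps $V_1$ isomorphically onto that complement and $\beta V_2=0$. Decomposing $V_0$ in the same way shows that the given tuple is that of $M\oplus\C^{\dim V_2}$.
\end{proof}

\section{Category $\frkB$ and its quivers}

\subsection{The case of type C}

\begin{theo}\label{theo:C}
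For $\g=\lie{sp}(2n)$ and every $\chi\in\X^\infty$, we have $\frkB^\chi\simeq\cR$.
\end{theo}
\begin{proof}
We may take $\chi=\chi_\SW$. By Theorem~\ref{theo:weyl} and Lemma~\ref{lem:rankone}, $\frkB^\chi\simeq\cE^\Gamma$. Apply Corollary~\ref{cor:EG}.
\end{proof}

\subsection{The case of type A: non-integral and singular central characters}
Here $\cD\rtimes\Gamma$-modules and graded modules are quite different, and we compare them by a pair of adjoint functors. Fix $c\in\C$, and recall that $N\ge3$. Identify $\cR[z]$ with the category of objects $P\in\cE^\Gamma$ carrying a nilpotent endomorphism $z$. Define $F(P)=\bigoplus_{m\in c+\Z}F(P)_m$ by
\[
F(P)_m=P\Big/\Big((E-m-z)P+\sum_{\gamma\in\Gamma}([\gamma]-\gamma^{m-c})P\Big),
\]
with $x_i$ raising and $\del_i$ lowering the index.

Each $P$ is free over $\C\Gamma$, so taking coinvariants is exact. The coinvariants of $I_v$ are $P_v$, on which $E-m$ is injective. Hence $F\colon\cR[z]\to\cG_c$ is exact. It respects $z$, and $F(I_v)=Y_v$.

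For $Y\in\cG_c$, let $\widehat Y=\prod_mY_m$. This is a $\cD\rtimes\Gamma$-module, with $[\gamma]$ acting on $Y_m$ by $\gamma^{m-c}$, and it carries the endomorphism $z$. The functor $Y\mapsto\widehat Y$ is exact. Comparing components gives
\begin{equation}\label{eq:adj}
\Hom_\cD(FP,Y)=\Hom_{(\cD\rtimes\Gamma)[z]}(P,\widehat Y).
\end{equation}
The unit $I_w\to\widehat Y_w$ sends $[\gamma]p$ to $(\gamma^{m-c}\bar p)_m$. It is injective because $I_w$ is simple. Let $C_w$ be its cokernel. The following lemma is the main step.

\begin{lem}\label{lem:key}
For all vertices $v,w$, we have $\Hom_\cD(P_v,C_w)=\Ext^1_\cD(P_v,C_w)=0$.
\end{lem}
\begin{proof}
We must show that $H^i(v-1;C_w)=0$ for $i\le1$, where $v-1=(v_1-1,\dots,v_N-1)$.

\emph{Case 1: some $v_i$ is proportional to $w_i$.} Let $\Pi=\prod_mP_w$ be the completion of $\widetilde P_w$, so that $\widehat Y_w=\Pi/\zeta\Pi$. The shift $s$ of the index is a $\cD$-automorphism of $\Pi$. Let $\Pi'$ be the submodule of sequences killed by a non-zero polynomial in $s$. It is spanned by the sequences $(\gamma^{m-c}m^jp)_m$, and is stable under $\zeta$. Modulo $\zeta\Pi$ we may replace $m^jp$ by $E^jp$. So the image of $\Pi'$ in $\widehat Y_w$ is $I_w$, and $C_w$ is the cokernel of $\zeta$ on $\Pi/\Pi'$.

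On $\Pi$, the operator $v_i-1$ is $(p_m)\mapsto(v_ip_{m\mp1}-p_m)$. Since $v_i$ is bijective on $P_w$, this operator is surjective. Its kernel consists of the sequences $(v_i^{\pm(m-c)}p)_m$. They lie in $\Pi'$, because $v_i$ is locally finite on $P_w$. As $v_i-1$ commutes with $s$, it follows that it is bijective on $\Pi/\Pi'$. It is then bijective on $C_w$, and all the cohomology vanishes.

\emph{Case 2: $[v_i,w_i]\ne0$ for all $i$.} Now $P_w=S1_w$ is free over $S=\C[v_1,\dots,v_N]$, and so are $I_w$ and $\widetilde P_w$. In particular $H^i(v-1;I_w)=0$ for $i\le2$. It suffices to show that $H^i(v-1;\widehat Y_w)=0$ for $i\le1$.

Say that $v_i$ and $v_j$ have the \emph{same kind} if both are multiples of variables or both are multiples of derivatives. For $j\ge2$, put $r_j=v_j-v_1$ if $v_j$ and $v_1$ have the same kind, and $r_j=v_1v_j-1$ otherwise. The sequence $(v_1-1,r_2,\dots,r_N)$ differs from $v-1$ by a unitriangular matrix over $S$. So it has the same Koszul cohomology. With $r=(r_2,\dots,r_N)$, it is thus enough to prove that
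\begin{equation}\label{eq:goal}
H^0(r;\widehat Y_w)=0\qquad\text{and}\qquad v_1-1\text{ is injective on }H^1(r;\widehat Y_w).
\end{equation}

The $r_j$ are homogeneous, so $H^i(r;\widehat Y_w)$ is the product of the graded components of $H^i(r;Y_w)$. They form a regular sequence in $S$. Hence \eqref{eq:res} gives $H^i(r;Y_w)=0$ for $i<N-2$, and
\[
H^{N-2}(r;Y_w)=\bigoplus_m\Ker\big(E-m\text{ on }P_w/(r)P_w\big).
\]
This proves \eqref{eq:goal} if $N\ge4$, and its first half if $N=3$.

Let $N=3$, and number the indices so that $v_2$ and $v_3$ have the same kind. We have $\theta_i1_w=(s_iv_i+k_i)1_w$ with $s_i\ne0$ and $k_i\in\{0,-1\}$. The space $P_w/(r)P_w$ is $\C[v_1]$ if $v_1$ also has that kind, and $\C[v_1^{\pm1}]$ if not. On it, $E$ acts respectively as
\[
\pm v_1\tfrac{d}{dv_1}+(s_1+s_2+s_3)v_1+\textstyle\sum k_i
\qquad\text{or}\qquad
\pm v_1\tfrac{d}{dv_1}+s_1v_1+(s_2+s_3)v_1^{-1}+\textstyle\sum k_i .
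\]
If the coefficient of $v_1$ is non-zero, then $E$ raises the top degree and has no eigenvectors, so $H^1(r;Y_w)=0$. Otherwise we are in the first case, and $E$ is diagonal on monomials. Then $H^1(r;\widehat Y_w)$ is $0$ or $\C[[v_1]]$, and $v_1-1$ is injective on it.
\end{proof}

\begin{prop}\label{prop:F}
The functor $F\colon\cR[z]\to\cG_c$ is fully faithful, and its image is closed under extensions.
\end{prop}
\begin{proof}
Let $P',P''\in\cR[z]$. By exactness, the unit $P'\to\widehat{FP'}$ is injective, and its cokernel $C'$ has a finite filtration by modules $C_w$. The module $P''$ has a finite filtration by direct sums of modules $P_v$. So Lemma~\ref{lem:key} gives
\[
\Hom_\cD(P'',C')=\Ext^1_\cD(P'',C')=0 .
\]
The first equality and \eqref{eq:adj} show that $F$ is fully faithful.

Let $0\to FP'\to Y\to FP''\to0$ be exact. The preimage of $P''\subset\widehat{FP''}$ in $\widehat Y/P'$ is an extension of $P''$ by $C'$, so it splits over $\cD$. The summand $P''$ is the sum of all its submodules that lie in $\cE$. It is therefore stable under $\Gamma$ and $z$. Its preimage $P\subset\widehat Y$ is an extension of $P''$ by $P'$ in $\cR[z]$. The adjoint map $FP\to Y$ is an isomorphism by the five lemma.
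\end{proof}

\begin{theo}\label{theo:A}
The functor $F\colon\cR[z]\to\bG_c$ is exact and fully faithful. If $c\notin\Z$ or $n\ge3$, its image is the Serre subcategory generated by the objects of rank one. Hence $\frkB^\chi\simeq\cR[z]$ for every non-integral $\chi\in\X^\infty$, and for every singular $\chi\in\X^\infty$ if $n\ge3$.
\end{theo}
\begin{proof}
For $c\notin\Z$, this follows from Proposition~\ref{prop:F} and Lemma~\ref{lem:rankone}. Let $c=0$.

If $w\notin\Sigma_x$, some $\del_i$ is bijective on $Y_w$, so $\Ext^*_\cD(\cO,Y_w)=0$. If $w\in\Sigma_x$, then $\widetilde P_w$ is free over $\C[\del]$, and \eqref{eq:res} gives $\Ext^i_\cD(\cO,Y_w)=0$ for $i<N-1$. The same reasoning applies to $\delta$. Thus
\begin{equation}\label{eq:depth}
\Ext^i_\cD(K,FP)=0\qquad\text{for $K$ negligible and }i<n .
\end{equation}
In particular each $FP$ is closed, so $F$ stays fully faithful in the quotient.

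Consider an extension of $FP''$ by $FP'$ in $\bG_0$. It comes from an exact sequence $0\to A\to Y\to C\to0$ in $\cG_0$. By closedness there are maps $A\to FP'$ and $C\to FP''$ with negligible kernels and cokernels. After a push-out we may assume $A=FP'$. By \eqref{eq:depth} with $i=1$, the extension is pulled back from the image of $C$ in $FP''$. If $n\ge3$, then \eqref{eq:depth} with $i=2$ shows that it is pulled back from $FP''$ itself. By Proposition~\ref{prop:F}, it lies in the image of $F$.
\end{proof}

\subsection{The case of type A: integral regular central characters}

\begin{theo}\label{theo:Areg}
For $\g=\lie{sl}(n+1)$ with $n\ge3$ and every integral regular $\chi$, we have $\frkB^\chi\simeq\widehat\cR$.
\end{theo}
\begin{proof}
We may take $\chi=\chi_0$. By Theorems~\ref{theo:zigzag} and \ref{theo:A}, $M$ lies in $\frkB$ exactly when $RM$ lies in the Serre subcategory $\Rep(B,\cR[z])$ of $\Rep(B,\bG_0)$. By Proposition~\ref{prop:glue}, it remains to identify $\phi(\nu)\colon\phi j_!\to\phi j_*$ with $\ell\colon\Psi_!\to\Psi_*$ on that subcategory.

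Let first $X=Be_l\otimes Z$ with $Z\in\cR[z]$. For $l=1$ we have $X_1=Z\oplus(z-ba)Z$, $X_2=aZ$ and $X_n=0$. So $\ell_X$ is an isomorphism $Z^\del\to(z-ba)Z^\del$. For $l=n$ it is likewise an isomorphism $Z^x\to(z-ab)Z^x$. For $1<l<n$, the basis of standard paths shows that $\Psi_!(X)=\Psi_*(X)=0$.

On the other side, $\nu_X$ is an isomorphism, and $\phi j_!X=\phi\,\Omega^l(FZ)$ is exact in $Z$. By Lemma~\ref{lem:count}(i), it has the same dimension as $\Psi_!(X)$ whenever $Z$ is simple.

Two exact linear functors from $\cR[z]$ to finite dimensional spaces are isomorphic if their dimensions agree on simple objects. Indeed, their duals are represented by injective objects of the locally finite ind-completion of $\cR[z]$, and such an injective is determined by its socle \cite{Gab62}. So for each $l$ we can choose an isomorphism $\Psi_!(Be_l\otimes Z)\simeq\phi j_!(Be_l\otimes Z)$ that is natural in $Z$.

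Morphisms between induced objects are sums of composites of maps $1\otimes f$ and right multiplications by arrows. As $n\ge3$, each arrow has an end $l$ with $1<l<n$, where both functors vanish. So both functors kill these multiplications. Therefore $\Psi_!\simeq\phi j_!$ on the full subcategory of induced objects. There is then a unique isomorphism $\Psi_*\simeq\phi j_*$ on this subcategory that carries $\ell$ to $\phi(\nu)$.

Every object is functorially a cokernel, and functorially a kernel, of a map between induced objects. The functors $\Psi_!$ and $\phi j_!$ are right exact, while $\Psi_*$ and $\phi j_*$ are left exact. So both isomorphisms extend to all objects. They still carry $\ell$ to $\phi(\nu)$, since this can be tested on an induced object mapping onto $X$.
\end{proof}

\begin{rem}
Five arrows of one colour ending at a common vertex of $\bQ$ are subject to no relation. So $\cR$, $\cR[z]$ and $\widehat\cR$ contain the representations of the five subspace quiver as a full exact subcategory, and are wild. By contrast, the blocks of cuspidal modules are semisimple or tame \cite{BKLM04,GS10}.
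\end{rem}

\section{Category $\frkA^\irr$ and freeness}
In this section $n\ge2$ is arbitrary.

\subsection{The indecomposable objects of $\frkA^\irr$}
For non-integral and singular $\chi\in\X^\infty$, the objects of $\frkA^\irr\cap\frkA^\chi$ are simple and correspond to the vertices of $\bQ$. For $\chi_0$ in type A, let $L(v,k)$ be the image of $\iota d$ on $\Omega^k(Y_v)$.

\begin{theo}\label{theo:irr}
Up to isomorphism, the following is a complete list, without repetition, of the indecomposable objects of $\frkA^\irr\cap\frkA^{\chi_0}$:
\begin{enumerate}
\item the simple modules $L(v,k)$, for $v$ a vertex of $\bQ$ and $1\le k\le n$;
\item for each special pair $(v,k)$, three uniserial modules. With $L=L(v,k)$, their composition factors from top to bottom are $(\C,L)$, $(L,\C)$ and $(\C,L,\C)$.
\end{enumerate}
\end{theo}
\begin{proof}
We must classify the indecomposable $M$ with $RM\simeq X=(Y_v,k)$. The objects $(Y_v,k)$ are pairwise non-isomorphic by Theorem~\ref{theo:A}.

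Put $X^l=Be_l\otimes Y_v$, and $X^0=X^{n+1}=0$. As $z=0$ on $Y_v$, the object $X$ is the image of the loop on $X^k$. So $RL(v,k)=X$. By adjunction, $\Omega^k(Y_v)$ has no trivial submodule or quotient. Neither then has $L(v,k)$, which is therefore simple.

Right multiplication by the arrows gives exact sequences
\[
X^{k-1}\oplus X^{k+1}\to X^k\to X\to0,\qquad 0\to X\to X^k\to X^{k-1}\oplus X^{k+1}.
\]
By Lemma~\ref{lem:count}(i), $\phi\,\Omega^l(Y_v)$ is non-zero for at most one $l$. Hence $\phi j_!X$ and $\phi j_*X$ are both $\C$ if $(v,k)$ is special, and both zero otherwise. Also $\phi(\nu_X)=0$, since $\nu_X$ factors through $L(v,k)$.

Now apply Proposition~\ref{prop:glue}. For a special pair, we must classify the diagrams $\C\xrightarrow{\alpha}V\xrightarrow{\beta}\C$ with $\beta\alpha=0$. Up to trivial summands there are four, according to which of $\alpha$ and $\beta$ vanish.
\end{proof}

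\begin{rem}
Suppose that $v_N\in\C^\times x_N$. Then $x_N$ is invertible on $Y_v$, and $(Y_v)_0$ is a module over the Weyl algebra of the chart $x_N\neq0$ of projective space. It is a partial Fourier transform of an exponential module. The module $\Ker\iota\subset\Omega^k(Y_v)$, which contains $L(v,k)$, consists of the $k$-forms on the chart with coefficients in $(Y_v)_0$. This is an exponential tensor module. The case $v_N\in\C^\times\del_N$ is its twist by $\tau$. Translation preserves these tensor modules \cite[Prop.~4.5]{GN22}. So, up to $\tau$, the simple objects of $\frkA^\irr$ with integral regular central character are submodules of exponential tensor modules, in agreement with the conjecture in \cite{Men24}.
\end{rem}

\subsection{Projective dimension over $\U(\h)$}
To an object $(X,V,\alpha,\beta)$ of $\widehat\cR$ attach the following complex, placed in degrees $0,\dots,n$:
\begin{equation}\label{eq:complex}
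V\xrightarrow{\ \beta\ }X_1^\del\oplus X_n^x\xrightarrow{a\oplus b}X_2^\del\oplus X_{n-1}^x\xrightarrow{a\oplus b}\cdots\xrightarrow{a\oplus b}X_n^\del\oplus X_1^x .
\end{equation}

\begin{theo}\label{theo:free}
Let $\g=\lie{sl}(n+1)$ and $0\ne M\in\frkA^{\chi_0}$. Let $r$ be the least $i<n$ with $\Ext^i_\g(\C,M)\ne0$, and let $r=n$ if there is none. Then $M$ has projective dimension $n-r$ over $\U(\h)$. In particular, $M$ is free if and only if $r=n$. If $n\ge3$ and $M\in\frkB$, one may use the cohomology of \eqref{eq:complex} in place of $\Ext^*_\g(\C,M)$.
\end{theo}
\begin{proof}
Let $H^*$ be a cohomological functor on $\frkA^{\chi_0}$, or on $\frkB^{\chi_0}$, that is zero in negative degrees. Assume that $H^0(\C)\ne0$ and that $H^i(\Omega^kY)=0$ for $i<n$. Define $r(M)$ from $H^*$ as in the statement.

If $M$ contains $\C$, then $r(M)=0$. Otherwise \eqref{eq:unit} is injective, with some cokernel $M'$, and $r(M)=\min(n,r(M')+1)$. By induction on $j$, the number $\min(j,r(M))$ does not depend on $H^*$. So neither does $r(M)$.

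Three functors meet the assumptions. The first is $\Ext^*_\g(\C,-)$, by \eqref{eq:acyclic}. The second is $\Ext^*_{\U(\h)}(\C,-)$, since $\Omega^kY$ is free. The third is the cohomology of \eqref{eq:complex}. Indeed, for $\Omega^kY$ the map $\beta$ is an isomorphism onto $\Psi_*(X)$, and the complexes $(Be_k,a)$ and $(Be_k,b)$ are exact at the vertices $2,\dots,n-1$.

The second functor shows that $r$ is the depth of $M$ at $\m_0$. Elsewhere $M$ is locally free, by Proposition~\ref{prop:Men}. We conclude by the Auslander--Buchsbaum formula and the Quillen--Suslin theorem.
\end{proof}

Translation equivalences preserve projective dimension over $\U(\h)$. So the same formula holds for any integral regular central character, with $\C$ replaced by the simple finite dimensional module of that character. As an example, let $n\ge3$. Then $L(v,k)$ has projective dimension $n-k$ for $v\in\Sigma_\del$ and $k-1$ for $v\in\Sigma_x$, and it is free for mixed $v$.

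\section{Integral central characters of $\lie{sl}(3)$}
Let $n=2$ and $c=0$. By Theorem~\ref{theo:A}, $\cR[z]$ is a full exact subcategory of $\bG_0$ containing all objects of rank one. It is not closed under extensions.

\begin{prop}\label{prop:sl3}
The map $\Ext^1_{\cR[z]}(I_v,I_w)\to\Ext^1_{\bG_0}(Y_v,Y_w)$ is bijective, with one exception. The exception occurs when one of $v,w$ lies in $\Sigma_\del$, the other lies in $\Sigma_x$, and $\sum_i[v_i,w_i]^{-1}=0$. Then the source is zero and the target has dimension one.
\end{prop}
\begin{proof}
Let $Y_v^\circ\subseteq Y_v$ be generated by the good components. It is the smallest submodule with negligible quotient. The map $\Ext^1_\cD(Y_v^\circ,Y_w)\to\Ext^1_{\bG_0}(Y_v,Y_w)$ is surjective, by the part of the proof of Theorem~\ref{theo:A} that uses only $i\le1$. It is injective, because $Y^\circ_v$ has no negligible quotient and the middle term of an extension has no negligible submodule. A splitting in $\bG_0$ is thus a splitting over $\cD$.

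If $v$ is mixed, some $x_i$ and some $\del_j$ are bijective on $Y_v$. Then $Y_v^\circ=Y_v$, and Proposition~\ref{prop:F} applies. By Fourier symmetry we may now assume that $v_i=\del_i/\kappa_i$ for all $i$. Choose linear coordinates with $x_1'=\sum\kappa_ix_i$. The classes $u_m\in(Y_v)_m$ of $e^{x_1'}$ form a basis of $Y_v$ over $\C[x_2',x_3']$. They satisfy $\del_1'u_m=u_{m-1}$, $x_1'u_{m-1}=mu_m$ and $\del_2'u_m=\del_3'u_m=0$. Hence
\[
Y_v^\circ=\cD u_{-1}=\cD/(\cD x_1'+\cD\del_2'+\cD\del_3'),\qquad Y_v/Y_v^\circ=\cO .
\]
If $w\notin\Sigma_x$, then $\Ext^*_\cD(\cO,Y_w)=0$, and Proposition~\ref{prop:F} applies again.

Let $w_i=x_i/p_i$ for all $i$. There is no arrow between $v$ and $w$, and $\sum[v_i,w_i]^{-1}=x_1'(p)$. Take coordinates in which $p$ lies on an axis. The same computation shows that $Y_w$ is the tensor product of the Laurent polynomials on that axis with two delta modules at the origin.

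If $x_1'(p)\ne0$, we may take this axis to be the first. Then $x_1'$ is bijective on $Y_w$, and $\Ext^1_\cD(Y_v^\circ,Y_w)=0$. If $x_1'(p)=0$, take it to be the third. The Koszul cohomologies of $x_1'$, $\del_2'$ and $\del_3'$ on the three factors have Poincar\'e polynomials $1$, $q$ and $1+q$. By the K\"unneth formula, $\Ext^1_\cD(Y_v^\circ,Y_w)=\C$.
\end{proof}

The orbits in $\Sigma_\del$ and $\Sigma_x$ are lines and points of the projective plane, and the additional arrows record their incidences. By Theorem~\ref{theo:zigzag}, the same extensions occur at each vertex of $B$ in the regular block. So the equivalences of Theorems~\ref{theo:A} and \ref{theo:Areg} do not extend to the integral central characters of $\lie{sl}(3)$. The relations satisfied by the additional arrows remain to be found.

\end{document}
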